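# Symmetry Resolved Entanglement of Excited States in Interacting Gapped Chains

Claude

*Autonomous unpublished manuscript*

## Abstract

In free massive theories, a finite number of excitations multiplies the charged moments of the ground state by a universal "qubit" factor. We study this property for exact eigenstates of interacting spin chains. Assuming only translation invariance, a gap and a single vacuum, we prove that the charged moments of every finite-energy momentum eigenstate factorise. We also prove the qubit formula, including its von Neumann limit, for every such eigenstate of the Hamiltonian with energy below twice the gap. Given standard one-particle data, we then determine the entanglement at generic energies below the three-particle threshold, without integrability, and that of $N$-particle states of integrable chains. The qubit formula survives when scattering is diagonal. Otherwise it acquires a correction, which we compute.

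**Keywords:** Symmetry Resolved Entanglement, Excited States, Gapped Spin Chains, Twist Operators, Non-Diagonal Scattering.

## 1 Introduction

When a quantum system has an internal symmetry, its entanglement can be separated into contributions from different charge sectors [2, 3]. Among the results reviewed by Castro-Alvaredo and Santamaría-Sanz [1], one of the simplest concerns excited states. Take a region occupying a fraction $r$ of a large ring, and add to the vacuum $N$ distinct particles of $U(1)$ charges $\epsilon_j$. The charged moments are then multiplied by

$$M_n(r;\alpha)=\prod_{j=1}^N\left[(1-r)^n+e^{2\pi i\epsilon_j\alpha}\,r^n\right].\tag{1}$$

This was derived for free theories [4, 5] and is expected to hold whenever excitations are localised [1, 6].

Two difficulties arise for interacting theories. The vacuum is itself entangled, and the eigenstates are not known explicitly. Even in integrable models, the form factor derivation would need a finite-volume theory of twist fields, which [1] lists as an open problem.

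Here we work on the lattice and avoid twist field form factors. We show that a state of low energy density looks like the vacuum near the entangling points. Twist operators can then move the excitations of each region into a separate replica, leaving the vacuum behind, and conservation laws determine the state of the replicas.

This proves (1) for one particle in every gapped chain with a single vacuum, and shows how (1) must be modified for several particles. For example, a singlet scattering state of two particles from an irreducible multiplet $V$ has excess entropy

$$2h(r)+2r(1-r)\log\dim V,\qquad h(r):=-r\log r-(1-r)\log(1-r),\tag{2}$$

whereas (1) gives only the first term.

The paper is organised as follows. Section 2 gives the definitions and Section 3 constructs the twist operators. Section 4 discusses earlier work. In Section 5 we prove factorisation and the one-particle formula, and in Section 6 we treat the von Neumann entropy. Section 7 deals with $N$-particle states and Section 8 with eigenstates below the three-particle threshold. We conclude in Section 9.

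## 2 Charged Moments of Excited States: Definitions

Consider a ring of $L$ sites with Hilbert space $\mathcal H=(\mathbb C^d)^{\otimes L}$ and Hamiltonian $H=\sum_xh_x$. The $h_x$ are translates of a fixed nearest-neighbour interaction, shifted by a constant so that the ground state energy is zero, and $\|h_x\|\le J$. A compact group $G$, possibly trivial, acts on-site and commutes with each $h_x$. We assume throughout:

* **(A1) Gap.** For all large $L$ the ground state $\Omega$ is unique, and all other levels lie at or above a fixed $\Delta>0$.
* **(A2) Single vacuum.** Exactly one translation invariant state of the infinite chain minimises the energy density.

We write $\omega=|\Omega\rangle\langle\Omega|$. The phases of the translation $T$ and of the symmetry $U(g)$ are chosen so that both fix $\Omega$. A subscript $X$ on a state denotes its restriction to $X$, and $H_X$ is the sum of the $h_x$ inside $X$.

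The state of interest $\Psi$ always satisfies $T\Psi=e^{-iP}\Psi$ and $U(g)\Psi=\lambda(g)\Psi$. For a member of a non-abelian multiplet, we replace $G$ by the subgroup that fixes it up to a phase. Let $A$ be an interval of length $rL+O(1)$, with $0<r<1$ fixed, and let $\rho_A$ be the reduced density matrix of $\Psi$. The charged moments and symmetry resolved partition functions are

$$Z^\Psi_n(g)=\mathrm{Tr}\big(\rho_A^nU_A(g)\big),\qquad \mathcal Z^\Psi_n(q)=\mathrm{Tr}\big(\rho_A^n\,\mathbb P(q)\big),\tag{3}$$

where $\mathbb P(q)$ projects on the sector of the irreducible representation $q$. The symmetry resolved entropy $S(q)$ is the von Neumann entropy of the normalised block $\rho_A\mathbb P(q)$. A superscript $0$ refers to the ground state.

Let $\tau$ be a $G$-invariant density matrix on some unitary representation of $G$. We call $\tau$ an *excess state* of $\Psi$, with error $\zeta$, if the ordered eigenvalues of $\rho_A$ and of $\omega_A\otimes\tau$ agree sector by sector up to a total $\ell^1$ error $\zeta$. Since $|x^n-y^n|\le n|x-y|$ on $[0,1]$, this implies, for all real $n\ge1$,

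$$\big|Z_n^\Psi(g)-Z_n^0(g)\,M_n(g)\big|\le n\zeta,\qquad M_n(g):=\mathrm{Tr}(\tau^ng).\tag{4}$$

By Mirsky's inequality, $\zeta$ is at most the trace-norm distance between the two matrices after any $G$-equivariant isometric embeddings.

Below, $C$ and $c$ are positive constants independent of $L$ and $R$. The symbol $\eta(R)$ stands for any quantity bounded by $Ce^{-c\sqrt R}$.

## 3 Twist Operators in Gapped Chains

### 3.1 Locality

We use three known theorems.

1. *Lieb–Robinson bound* [20, Section 3]. There is a velocity $v$ with the following property. If $O$ is supported on one or two intervals and $v|t|\le s$, then dropping terms of $H$ farther than $s$ from the support changes $e^{itH}Oe^{-itH}$ by at most $C\|O\|e^{-cs}$.
2. *Clustering* [20, Theorem 4.1]. If $O$ is supported on an interval of any length and $O'$ at distance $s$ from it, their connected correlator in $\Omega$ is at most $C\|O\|\|O'\|e^{-cs}$.
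3. *Area law* [21]. Every Rényi entropy of positive order is bounded across any cut of a gapped open chain with a unique ground state. Folding the ring so that the two ends of an interval $X$ meet gives $\mathrm{Tr}\,\omega_X^{1/4}\le C$.

We also use a standard rewriting of $H$ [22]. Choose a real function $f$ with $\int f=1$ and $|f(t)|\le Ce^{-\sqrt{|t|}}$, whose Fourier transform is supported in $(-\Delta,\Delta)$. Set $\tilde h_x=\int dt\,f(t)e^{itH}h_xe^{-itH}$. Then $\sum_x\tilde h_x=H$ and $\tilde h_x\Omega=0$. Moreover, $\tilde h_x$ is within $\eta(s)$ of a hermitian operator supported within distance $s$ of $x$.

### 3.2 Vacuum Projectors and Twist Operators

Given an interval $X$, we call the $R$ sites on either side its *collars*. Let $X^+$ be $X$ together with its collars, and let $Y$ be the rest of the ring. We first show that

$$\|\omega_{XY}-\omega_X\otimes\omega_Y\|_1\le\eta(R).\tag{5}$$

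Let $\mu_i$ be the eigenvalues of $\omega_X$. In the corresponding basis, the $(i,j)$ block of the difference is an operator on $Y$. Its trace norm is at most $Ce^{-cR}$ by clustering, and at most $2\sqrt{\mu_i\mu_j}$ by the Schmidt decomposition. Summing the geometric mean of these bounds gives $Ce^{-cR/2}(\mathrm{Tr}\,\omega_X^{1/4})^2$, which proves (5).

By the area law, truncating $\omega_X$ and $\omega_Y$ to rank $d^R$ costs $\eta(R)$. Purify the first truncation by a vector $\phi$ using the left collar, and the second by a vector $\phi'$ using the right collar. By (5) and Uhlmann's theorem, $\Omega$ is within $\eta(R)$ of $W(\phi\otimes\phi')$ for some unitary $W$ on the collars. The projector $P_X=W(|\phi\rangle\langle\phi|\otimes1)W^\dagger$ is supported on $X^+$ and satisfies

$$\|(1-P_X)\Omega\|\le\eta(R),\qquad P_XOP_X=\langle\phi|O|\phi\rangle P_X\quad\text{for }O\text{ on }X.\tag{6}$$

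We choose these projectors covariantly under translations.

Now take two replicas of the ring, and let $\mathsf F_X$ exchange them on $X$. By (5), the vectors $\Omega\otimes\Omega$ and $\mathsf F_X(\Omega\otimes\Omega)$ have nearly equal reduced states outside the collars. Uhlmann's theorem gives a unitary $W'$ on the collars of both replicas such that $\mathcal T_X:=W'\mathsf F_X$ satisfies

$$\|(\mathcal T_X-1)\,\Omega\otimes\Omega\|\le\eta(R),\qquad \mathcal T_X(O\otimes1)=(1\otimes O)\mathcal T_X\quad\text{for }O\text{ on }X.\tag{7}$$

The unitary $W'$ comes from the polar decomposition of $\mathrm{Tr}_{XY}[\mathsf F_X(\omega\otimes\omega)]$. This operator commutes with $G$, so the decomposition can be made within the commutant of $G$. Thus $\mathcal T_X$ is $G$-invariant. It has the exchange relation of a pair of branch point twist fields, with the end points dressed so as to preserve the vacuum.

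### 3.3 Local Distance to the Vacuum

For a state $\sigma$, let $\beta_Z(\sigma)$ be the least norm distance between purifications of $\sigma_Z$ and $\omega_Z$. This is the Bures metric, which decreases under quantum channels. For hermitian $O$ on $Z$, expanding one purification around the other gives

$$|\mathrm{Tr}\,\sigma O|\le\|O\|\,\beta_Z(\sigma)^2+3\|O\Omega\|.\tag{8}$$

For intervals $Z,Z_1,Z_2$, with $Z_1^+$ and $Z_2^+$ disjoint, we have

$$\mathrm{Tr}\,\sigma(1-P_Z)\le\beta_{Z^+}^2+\eta(R),\qquad \beta_{Z_1\cup Z_2}^2\le C\sum_{i=1,2}\mathrm{Tr}\,\sigma(1-P_{Z_i})+\eta(R).\tag{9}$$

The first inequality is a case of (8). For the second, project a purification of $\sigma$ with $P_{Z_1}P_{Z_2}$ and normalise. Its squared displacement is at most $2\sum_i\mathrm{Tr}\,\sigma(1-P_{Z_i})$. By (6), the resulting state on $Z_1\cup Z_2$ does not depend on $\sigma$. Doing the same for $\omega$ and using the triangle inequality proves the claim.

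## 4 Earlier Work

The uncharged version of (1) is due to Castro-Alvaredo, De Fazio, Doyon and Szécsényi [4]. Its symmetry resolution was developed in [5, 6, 7]. Reference [6] includes interacting magnons, and a twist operator argument for states created from the vacuum by local fields. Further explicit computations for quasiparticle and Bethe states appear in [8, 9, 10]. An additional entropy from antisymmetrised internal labels was found in a particular chain in [11]. Kinks, which (A2) excludes, behave differently [12].

For general gapped chains, the excess $\log2$ of one particle at a half-chain cut was discussed in [13, 14, 15]. The closest rigorous result is that of Haegeman et al. [16]. They approximate an eigenstate by a plane wave of local operators, and note the $\log 2$ as a consequence. They assume that the eigenvalue is isolated in its momentum sector and has non-zero spectral weight. Our Result 2 needs neither assumption. It covers every $r$ and the full symmetry resolved spectrum, with an error bound.

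For arbitrary states of low energy $E$, Garratt and Abanin [17] bound entanglement by thermal entropies. From an activated specific heat they obtain growth of order $(E/\Delta)\log L$. Our bound (21) has a higher power of the logarithm but needs no thermodynamic input.

Several of our tools are borrowed. The combination of clustering, the area law and Uhlmann's theorem is familiar from work on ground states [18, 19]. The operator $\mathcal T_X$ is a lattice version of the local implementation of symmetries through the split property [23]. The wave packets of Section 7 are those of Haag–Ruelle theory [24], and the plane-wave argument follows Lüscher's idea [25]. To our knowledge, the estimate (13) and Results 1–4 are new.

## 5 Factorisation and the One-Particle Formula

Set $\delta:=L^{-1/2}\log^3L$. Under (A1) and (A2) alone, the following hold for large $L$.

**Result 1.** *Every translation eigenstate $\Psi$ with $\langle\Psi|H|\Psi\rangle=E$ has an excess state with error at most $C\sqrt{1+E}\,\delta$. Hence the charged moments factorise as in (4) whenever $E=o(L/\log^6L)$.*

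**Result 2.** *Fix $\gamma>0$. If $\Psi$ is also an eigenstate of $H$ with $0<E\le2\Delta-\gamma$, then it has an excess state with error $O(\delta)$ consisting of a neutral eigenvalue $1-r$ and an eigenvalue $r$ of charge $\lambda$. Thus*

$$M_n(g)=(1-r)^n+\lambda(g)\,r^n.\tag{10}$$

The main task is to show that low energy forces $\Psi$ to resemble the vacuum near the ends of $A$. In the next two subsections, $\sigma$ is any translation invariant density matrix. We write

$$u=\frac{\mathrm{Tr}\,\sigma H}{L},\qquad m_R=\mathrm{Tr}\,\sigma(1-P_Z),$$

where $Z$ has length $5R$ and collars of length $R$.

### 5.1 The Energy of an Interval Moved into the Vacuum

Let $|X|,|Y|\ge6R$, and let $\sigma'$ be the state of the second replica in $\mathcal T_X(\sigma\otimes\omega)\mathcal T_X^\dagger$. It equals $\sigma$ on $X$ and $\omega$ on $Y$. We claim that

$$\mathrm{Tr}\,\sigma'H\le|X|\,u+CR\,m_R+\eta(R).\tag{11}$$

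If $x$ is at distance $s>R$ from the collars, then $\mathrm{Tr}\,\sigma'\tilde h_x$ equals $u$ for $x\in X$ and $0$ for $x\in Y$, up to $\eta(s)$. These errors sum to $\eta(R)$.

The remaining $6R$ terms are supported, up to $\eta(R)$, in $Z=Z_1\cup Z_2$. Here $Z_i$ is a collar extended by $2R$ sites on each side. The state $\sigma'_Z$ is the image of $\sigma_Z$ under a channel which, by (7), fixes $\omega_Z$ up to $\eta(R)$. So (9) gives $\beta_Z(\sigma')^2\le Cm_R+\eta(R)$. Since $\tilde h_x\Omega=0$, each of these terms is at most $Cm_R+\eta(R)$ by (8). This proves (11).

The gap gives $1-\langle\Omega|\sigma'|\Omega\rangle\le\mathrm{Tr}\,\sigma'H/\Delta$. As $\sigma'_X=\sigma_X$, we obtain

$$\beta_X(\sigma)^2\le C\big(|X|\,u+R\,m_R\big)+\eta(R).\tag{12}$$

### 5.2 Low Energy Implies Local Vacuum

We now prove that there are constants $\kappa$ and $R_0$ such that, for all large $L$ and all $\sigma$,

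$$m_R\le\kappa R\,u+\eta(R)\qquad\text{for }R_0\le R\le L^{1/3}.\tag{13}$$

*Step 1: a weak bound improves itself.* We show that there is a constant $\nu\in(0,1/14]$ with the following property. Suppose that $K\ge1$, that $\ell:=\lceil KR/\nu\rceil\le L/2$, and that every translation invariant state obeys

$$m_R\le Ku+\nu/R.\tag{14}$$

Then every such state obeys

$$m_R\le C_1Ku+\eta(R),\tag{15}$$

with $C_1$ and $\eta$ independent of $K$.

Take $|X|=\ell$. Let $\mathcal N$ be the sum of $1-P_Z$ over all $Z$ of length $5R$ with $Z^+\subset X$. There are at least $\ell/2$ terms.

For an arbitrary state $\rho$ we have $\mathrm{Tr}\,\rho H_X\le\mathrm{Tr}\,\rho H+4J$, because $\omega_X\otimes\rho_{\bar X}$ has non-negative energy. Tile the ring with $j=\lfloor L/\ell\rfloor$ copies of $\rho_X$, fill the remainder with the restriction of $\omega$, and average over translations. The new state has energy at most $j(\mathrm{Tr}\,\rho H+6J)$, and it has $Lm_R\ge j\,\mathrm{Tr}\,\rho\mathcal N$. Apply (14) to it, noting that $\nu L/(jR)\le4K$. Since $\rho$ was arbitrary,

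$$\mathcal N\le K(H+6J+4).$$

Using $\mathcal N\ge0$ and $1-\omega\le H/\Delta$, we deduce

$$\mathcal N\le2(1-\omega)\mathcal N(1-\omega)+2\omega\mathcal N\omega\le CKH+\ell\,\eta(R).$$

We evaluate this in the state $\sigma'$ and use (11):

$$\tfrac12\ell\,m_R\le CK\big(\ell u+R\,m_R+\eta(R)\big)+\ell\,\eta(R).$$

Here $KR\le\nu\ell$, and $C$ does not depend on $\nu$. Choosing $C\nu\le1/4$ gives (15).

*Step 2: bounded $R$.* As $L\to\infty$ and $u\to0$, every local limit of $\sigma$, and of $\omega$, minimises the energy density of the infinite chain. Indeed, restricting a minimiser to $L$ sites gives a trial state on the ring with only $O(1)$ extra energy. By (A2), $\beta_Z(\sigma)\to0$ for every fixed $Z$.

Choose $R_0$ so that the $\eta(R)$ in the first inequality of (9) is below $\nu/(2R)$ for $R\ge R_0$. For any fixed $R_1$, there is then $u_0\in(0,1]$ such that $m_R\le\nu/R$ whenever $R_0\le R<R_1$, $u\le u_0$ and $L$ is large. As $m_R\le1$, (14) holds in this range with $K=1/u_0$. Hence (13) holds there for any $\kappa\ge C_1/u_0$.

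*Step 3: induction on the scale.* Let $R\ge R_1$ and $R'=\lfloor R^{1/3}\rfloor$. Assume (13) at scale $R'$, with the function $\eta$ of (15). Combine (9) with (12) for an interval of length $7R$ and collars $R'$. This gives

$$m_R\le C_2(R+\kappa R'^2)\,u+\eta(R'),$$

with $C_2\ge1$ and $\eta$ independent of $\kappa$.

Fix $R_1$ so that $R\ge R_1$ implies $R'\ge R_0$, $\eta(R')\le\nu/R$ and $C_1C_2R'^2\le R/2$. Then (14) holds with $K=C_2(R+\kappa R'^2)$, and $\ell=O(R^2)\le L/2$ for large $L$. Taking $\kappa=\max(C_1/u_0,\,2C_1C_2)$ gives $C_1K\le\kappa R$. So (15) completes the induction.

### 5.3 Proof of Result 1

From now on $R=\lceil\log^3L\rceil$. We write $\simeq$ for equality up to errors smaller than every power of $L$.

Let $R\le s\le cL$, and let $Z$ consist of the sites within $s+R$ of the two ends of $A$. Equations (9), (12) and (13) bound $\beta_Z$ in the state $\Psi$. By Uhlmann's theorem there is a unitary $O_s$, supported outside $Z$, with

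$$\|\Psi-O_s\Omega\|^2\le C(1+E)\,\frac{s+R^2}{L}.\tag{16}$$

Choose $X$ and $X'$ with $X^+=A$ and $X'^+=\bar A$. Label the ring $0$, and add two replicas $1,2$ in the state $\Omega$. Set $\mathcal W=\mathcal T_X^{(01)}\mathcal T_{X'}^{(02)}$. For $O$ on $X\cup X'$, let $\hat O$ be the same operator with $X$ placed in replica 1 and $X'$ in replica 2. If $\|O\|$ is polynomially bounded in $L$, then (7) gives

$$\mathcal W(O\Omega\otimes\Omega\otimes\Omega)\simeq\Omega\otimes\hat O(\Omega\otimes\Omega).\tag{17}$$

Define the vector

$$\chi:=\langle\Omega|_0\,\mathcal W(\Psi\otimes\Omega\otimes\Omega)\in\mathcal H\otimes\mathcal H .$$

It has charge $\lambda$. By (16) with $s=R$ and (17), $\mathcal W(\Psi\otimes\Omega\otimes\Omega)$ is within $C\sqrt{1+E}\,\delta$ of $\Omega\otimes\chi$.

Now trace out $\bar A$ and replica 2, which removes $\mathcal T_{X'}$. We find that $\mathcal T_X(\rho_A\otimes\omega)\mathcal T_X^\dagger$ is within $C\sqrt{1+E}\,\delta$ of $\omega_A\otimes\tau$, where $\tau$ is the normalised state of replica 1 in $\chi$. Since $\mathcal T_X$ is $G$-invariant, Result 1 follows.

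### 5.4 Proof of Result 2

Let $\Psi$ be an eigenstate of bounded energy $E$, and let $H_1,H_2$ be the Hamiltonians of the two replicas. We need two properties of $\chi$.

First, before the projection on replica 0, each added replica is in a state of the form $\sigma'$. The projection commutes with $H_1,H_2\ge0$, so (11) and (13) give

$$\langle\chi|H_1|\chi\rangle\le rE+O(\delta^2),\qquad\langle\chi|H_2|\chi\rangle\le(1-r)E+O(\delta^2).\tag{18}$$

Second, let $\mathcal U$ be $T^x$ with $|x|\le s$, or $e^{-itH}$ with $v|t|\le s$. Then $\mathcal UO_s\mathcal U^\dagger\simeq O'$ for an operator $O'$ on $X\cup X'$, and $(\mathcal U\otimes\mathcal U)\hat O_s(\mathcal U\otimes\mathcal U)^\dagger\simeq\hat O'$. For time evolution, both statements follow by replacing the Hamiltonian with $H_X+H_{X'}$.

By (16) and (17), $\chi$ is therefore an eigenvector of $\mathcal U\otimes\mathcal U$, with the eigenvalue of $\Psi$, up to a squared error $C(s+R^2)/L$. Averaging this squared error over $t$ gives

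$$\big\langle\chi\big|\min\{1,\,s^2(H_1+H_2-E)^2\}\big|\chi\big\rangle\le C\,\frac{s+R^2}{L}.\tag{19}$$

Averaging over $x$ gives the same bound for the distance of the total momentum from $P$, modulo $2\pi$.

Since $E\ge\Delta$, (19) with $s=R$ bounds the component along $\Omega\otimes\Omega$ by $O(\delta)$. Thus

$$\chi=a\otimes\Omega+\Omega\otimes b+\chi'+O(\delta),\tag{20}$$

where $a,b\perp\Omega$ have charge $\lambda$, and both replicas are excited in $\chi'$. Equation (19) also gives $\langle a|H|a\rangle\ge E\|a\|^2-O(\delta)$, and likewise for $b$.

On $\chi'$ we have $H_1+H_2\ge2\Delta$. So if $E\le2\Delta-\gamma$, then $\|\chi'\|=O(\delta)$. By (18),

$$\|a\|^2\le r+O(\delta),\qquad\|b\|^2\le1-r+O(\delta).$$

The left-hand sides add up to $1-O(\delta)$, so both inequalities are equalities up to $O(\delta)$. This proves Result 2.

## 6 The von Neumann Entropy

Closeness of spectra does not by itself control the von Neumann entropy, because $\dim\mathcal H_A$ is exponentially large. We therefore prove that every density matrix $\sigma$ on the ring satisfies

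$$S(\sigma)\le C\,(1+\mathrm{Tr}\,\sigma H)\log^3L.\tag{21}$$

Averaging over translations does not decrease $S$, so we may take $\sigma$ translation invariant. Let $S_\ell$ be the entropy of $\ell$ consecutive sites. It is concave in $\ell$ by strong subadditivity, so

$$S(\sigma)\le S_R+\frac{L-R}{2R}\,(S_{3R}-S_R).$$

For consecutive intervals $Z_1,Z_2,Z_3$ of lengths $R,2R,R$, consider the sum of conditional entropies $F=S(Z_2|Z_1)+S(Z_2|Z_3)$. It is concave in the state, and non-negative by weak monotonicity. Also $F(\sigma)=2(S_{3R}-S_R)$.

In the vacuum, take $|X|=R$. Purity and subadditivity show that the mutual information $I(X:Y)$ is at least $S_{3R}-S_R$. By (5) and the Alicki–Fannes inequality, $F(\omega)\simeq0$.

Let $Z$ be an interval of length $5R$ containing the $Z_i$, and set

$$\bar\sigma=\tfrac12\big[\sigma+(2P_Z-1)\sigma(2P_Z-1)\big]=P_Z\sigma P_Z+(1-P_Z)\sigma(1-P_Z).$$

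Concavity and positivity give $F(\sigma)\le2F(\bar\sigma)$. By (6), $\|\bar\sigma_Z-\omega_Z\|_1\le2m_R+\eta(R)$. Fannes' inequality then gives $F(\bar\sigma)\le CR(m_R+1/L)$. Inserting (13) proves (21).

Now let $\Psi$ be an eigenstate of bounded energy $E$. By [26, Theorem 2.2], its component with $H_A\ge\min H_A+t$ has norm at most $Ce^{-c(t-E)}$. We choose $t=O(\log L)$ to make this less than $L^{-3}$.

Let $D$ be the number of levels of $H_A$ below this cutoff. Their uniform mixture, tensored with $\omega_{\bar A}$, has energy at most $t+2J$. Hence $\log D=O(\log^4L)$ by (21). The eigenvalues of $\rho_A$ beyond the largest $D$ contribute $O(L^{-2})$ to the entropy. The same holds for $\omega_A$.

We apply Fannes' inequality to the remaining eigenvalues, with the following conclusion. *If an excess state $\tau$ has error $O(\delta)$ and rank polynomial in $L$, then the entropies of $\rho_A$ and $\omega_A\otimes\tau$ differ by $O(\delta\log^4L)$. So do their symmetry resolved entropies, in every sector whose probability stays bounded away from zero.*

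For the states of Result 2 this gives

$$S=S^0+h(r)+O\big(L^{-1/2}\log^7L\big).\tag{22}$$

For an excitation of unit $U(1)$ charge we obtain, with the same error,

$$S(q)=(1-t_q)S^0(q)+t_qS^0(q-1)+h(t_q),\qquad t_q=\frac{r\,\mathcal Z^0_1(q-1)}{(1-r)\mathcal Z^0_1(q)+r\,\mathcal Z^0_1(q-1)}.\tag{23}$$

## 7 Multi-Particle States and Their Wave Functions

To speak of several particles we need the usual one-particle data.

* **(A3) A particle multiplet.** There are a number $E_*>\Delta$, a smooth periodic function $\varepsilon\ge\Delta$, and a finite-dimensional unitary representation $V$ of $G$ with the following properties.
  * For each ring momentum $k$ in a fixed neighbourhood of $\{\varepsilon\le E_*\}$, there is an orthonormal multiplet of eigenstates $|k,\mu\rangle$ transforming as $V$, with energy $\varepsilon(k)+o(1/L)$.
  * Their span contains all excited states below $E_*$.
  * Local operators $\phi^\mu$, transforming as $V$, have $\langle k,\mu|\phi^{\mu'}|\Omega\rangle=L^{-1/2}\delta_{\mu\mu'}(z(k)+o(1))$, with $z$ continuous and nowhere zero.

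The errors are uniform in $k$. We now consider sequences $\Psi=\Psi_L$, and pass to subsequences when needed.

### 7.1 Wave Functions

Let $p_{i,L}\to p_i$ for $i=1,\dots,N$, where the $p_i$ are distinct and $\varepsilon(p_i)<E_*$. Let $k_i$ be a ring momentum nearest to $p_{i,L}$, and let $\theta_i=\lim L(p_{i,L}-k_i)$. We use the coordinate $y=x/L$ on $\mathbb T=\mathbb R/\mathbb Z$, with $A=[0,r]$. Define $\mathcal E_i:L^2(\mathbb T,V)\to\mathcal H$ by

$$\mathcal E_i\big(e^{2\pi\mathrm i jy}e_\mu\big)=|k_i+2\pi j/L,\mu\rangle\quad\text{for }|j|\le L^{1/3},$$

and by zero on the other Fourier modes.

Smear $\phi^\mu$ in time as in Section 3.1, now with an energy filter supported in $(0,E_*)$ and equal to one near the $\varepsilon(p_i)$. Call the translates of the result $\tilde\phi^\mu_x$. For smooth $\varphi:\mathbb T\to V$, define the wave packet

$$B_i(\varphi)=\frac1{z(p_i)\sqrt L}\sum_{x,\mu}e^{\mathrm ik_ix}\varphi_\mu(x/L)\,\tilde\phi^\mu_x .$$

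By (A3) and the rapid decay of Fourier coefficients, $B_i(\varphi)\Omega=\mathcal E_i\varphi+o(1)$. The operator $B_i(\varphi)$ has norm $O(\sqrt L)$ and zero vacuum expectation value. Up to $\simeq$, it is supported within $R$ sites of the support of $\varphi$.

By clustering, vacuum expectation values therefore factorise over groups of packets separated by distances of order $L$. By the Lieb–Robinson bound, this remains true after evolution for a time $\alpha L$ with $\alpha$ small.

Let $\mathcal D$ be the span of products $\varphi=\varphi_1\otimes\dots\otimes\varphi_N$ of smooth functions with disjoint supports. It is dense in $L^2(\mathbb T^N,V^{\otimes N})$. Put $|\varphi\rangle=B_1(\varphi_1)\cdots B_N(\varphi_N)\Omega$. Then

$$\langle\varphi|\varphi'\rangle\to(\varphi,\varphi')_{L^2}.\tag{24}$$

To see this, use a partition of unity to make the supports so small that each packet meets at most one packet of the other state. An unpaired packet gives zero, and a pair gives $\langle\mathcal E_i\varphi_i|\mathcal E_j\varphi'_j\rangle\to\delta_{ij}(\varphi_i,\varphi_j')$. The same argument shows that states built on different subsets of the momenta are asymptotically orthogonal.

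It follows that, along a subsequence, there is a *wave function* $\Phi\in L^2(\mathbb T^N,V^{\otimes N})$ with

$$\langle\varphi|\Psi\rangle\to(\varphi,\Phi)\quad\text{for all }\varphi\in\mathcal D,\qquad\|\Phi\|\le1.\tag{25}$$

It has charge $\lambda$. We call $\Psi$ an *$N$-particle state* with momenta $p_i$ if $\|\Phi\|=1$. This condition fixes the particle content and says nothing about the shape of $\Phi$.

### 7.2 The $N$-Particle Formula

Suppose that the velocities $v_i=\varepsilon'(p_i)$ are distinct. Suppose also that there are commuting charges $Q_2=H,Q_3,\dots,Q_N$, each a translation invariant sum of finite-range terms, shifted so as to annihilate $\Omega$. Let their eigenvalues on $|k,\mu\rangle$ be $\varepsilon_a(k)+o(1/L)$, with $\varepsilon_a$ smooth. Set $\varepsilon_1(p)=p$ and assume that $\det[\varepsilon_a'(p_i)]\neq0$.

For $N=2$ this asks only that $v_1\ne v_2$. For larger $N$ the additional charges are those of an integrable chain.

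**Result 3.** *Let $\Psi$ be a joint eigenstate of momentum and of these charges, with eigenvalues $\sum_i\varepsilon_a(p_{i,L})$. For each ordering $\pi$ of the coordinates in $(0,1)$, there is a vector $c_\pi\in V^{\otimes N}$ such that, in that ordering,*

$$\Phi(y)=e^{\mathrm i\sum_i\theta_iy_i}\,c_\pi.\tag{26}$$

*If $\Psi$ is an $N$-particle state, it has an excess state, with error $o(1)$, for which*

$$M_n(g)=\sum_{I\subset\{1,\dots,N\}}r^{n|I|}(1-r)^{n(N-|I|)}\;\mathrm{Tr}\big(\varrho_I^n\,V(g)^{\otimes I}\big).\tag{27}$$

*Here $\varrho_I$ is the reduced density matrix of $c_\pi$ on $V^{\otimes I}$, for any ordering $\pi$ that lists the particles of $I$ first.*

Suppose that scattering is diagonal, in the sense that all $c_\pi$ are proportional to a single product of charge eigenvectors. This is automatic if $\dim V=1$. Then each $\varrho_I$ is pure, and (27) reduces to (1).

### 7.3 Proof of Result 3

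*Plane waves.* Let $\mathcal U_a(\alpha)$ be $e^{-\mathrm i\alpha LQ_a}$, or $T^{\lfloor\alpha L\rfloor}$ for $a=1$, multiplied by the phase that makes it fix $\Psi$. This phase is a product of one-particle phases. On the mode $k_i+2\pi j/L$, the corresponding one-particle evolution tends to $e^{-\mathrm i\alpha\varepsilon_a'(p_i)(2\pi j-\theta_i)}$. With $D_i=-\mathrm i\partial_{y_i}-\theta_i$, we get for small $\alpha$

$$\mathcal U_a(\alpha)|\varphi\rangle=\big|e^{-\mathrm i\alpha\sum_i\varepsilon'_a(p_i)D_i}\varphi\big\rangle+o(1).\tag{28}$$

Indeed, for a product $\varphi$, the overlap of the two sides factorises and tends to $\|\varphi\|^2$. By iteration, (28) holds as long as the moving supports stay disjoint.

Pair (28) with $\Psi$, take $L\to\infty$, and differentiate in $\alpha$. Away from coinciding coordinates we obtain $\sum_i\varepsilon_a'(p_i)D_i\Phi=0$ in the sense of distributions. The determinant condition gives $D_i\Phi=0$ for every $i$, which is (26).

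*Exchange of neighbours.* Assume now that $\|\Phi\|=1$. Let $i$ immediately precede $j$ in $\pi$, and let $\pi'$ be obtained by exchanging them. We show that

$$c_\pi=S_{ij}\,c_{\pi'},\tag{29}$$

where $S_{ij}$ is a $G$-invariant contraction on the factors $i,j$, independent of the order of the other particles.

Along a subsequence, the matrix elements of $\mathcal U_2(\alpha)$ between two-packet states of momenta $p_i,p_j$ converge to those of a $G$-invariant contraction $\mathcal V_\alpha$ on $L^2(\mathbb T^2,V\otimes V)$. Here we include only the phases of these two particles.

Choose the sign of $\alpha$ so that $\ell_\alpha=\alpha(v_i-v_j)>0$, and fix a closed arc $\Lambda\subset(0,1)$. Let $\psi$ be supported in the strip

$$\Sigma=\{y_i\in\Lambda,\ 0<y_j-y_i<\ell_\alpha\}.$$

Then $\mathcal V_\alpha\psi$ is supported in a strip $\Sigma'$ on which $-\ell_\alpha\le y_j-y_i\le0$ and $y_i$ is within $O(\alpha)$ of $\Lambda$. The second restriction follows from the Lieb–Robinson bound. For the first, a small pair of packets with $y_j-y_i\notin[-\ell_\alpha,0]$ evolves backwards without collision. By (28) it ends outside $\Sigma$, so it is orthogonal to $\psi$.

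Add the other particles as packets $\varphi_{\rm sp}$ away from $\Lambda$, in the required order. For small $\alpha$, factorisation shows that $\mathcal U_2(\alpha)|\psi\otimes\varphi_{\rm sp}\rangle$ has wave function $\mathcal V_\alpha\psi\otimes\varphi^\alpha_{\rm sp}$, where $\varphi^\alpha_{\rm sp}$ has moved freely. Since $\|\Phi\|=1$, the state $\Psi$ is approximated in norm by vectors $|\varphi\rangle$ with $\varphi\in\mathcal D$ close to $\Phi$. Therefore

$$(\psi\otimes\varphi_{\rm sp},\Phi)=(\mathcal V_\alpha\psi\otimes\varphi^\alpha_{\rm sp},\Phi).$$

By continuity this extends to all $\psi\in L^2(\Sigma,V\otimes V)$.

For $\xi\in V\otimes V$, take $\psi=|\Sigma|^{-1}e^{\mathrm i(\theta_iy_i+\theta_jy_j)}\xi$ on $\Sigma$, and define

$$S_\alpha^\dagger\xi=\int_{\Sigma'}e^{-\mathrm i(\theta_iy_i+\theta_jy_j)}\,\mathcal V_\alpha\psi.$$

Insert (26) in the previous identity. The spectator integrals agree on the two sides, because $D_le^{\mathrm i\theta_ly_l}=0$. We obtain $c_\pi=S_\alpha c_{\pi'}$. By Cauchy–Schwarz, $\|S_\alpha\|^2\le|\Sigma'|/|\Sigma|=1+O(\alpha)$. A limit point along a sequence $\alpha\to0$ gives (29).

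The argument also applies with $i$ and $j$ interchanged. So all $c_\pi$ have the same norm, which must be one.

*Schmidt decomposition.* Approximate $\Phi$ by elements of $\mathcal D$ whose packets avoid the ends of $A$. By (17), $\mathcal W$ moves the packets in $A$ to replica 1 and the others to replica 2. By (24), the symmetry resolved Schmidt spectrum of $\chi$ therefore tends to that of $\bigoplus_I\Phi|_{A^I\times\bar A^{\bar I}}$. Different subsets $I$ are orthogonal in both replicas.

Fix $I$, and let $c$ be the amplitude of one ordering that lists $I$ first. By (29), any other such ordering has amplitude $(S\otimes S')c$. The contraction $S$ depends only on the order within $I$, and $S'$ only on the order within $\bar I$. Since $\|(S\otimes1)c\|=\|c\|$, the map $S$ is isometric on the support of $\varrho_I$. The analogous statement holds for $S'$.

So the term $I$ is the image of $r^{|I|/2}(1-r)^{(N-|I|)/2}\,c$ under a product of two equivariant isometries. This proves (27).

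## 8 Below the Three-Particle Threshold

For two particles we can drop the assumption on particle content. Assume (A1)–(A3), but not integrability. Let $\Psi_L$ be excited eigenstates with $(E_L,P_L)\to(E,P)$ and $E<E_*+\Delta$. For $E_*=2\Delta$ this is the three-particle threshold.

Write $\bar p=P-p$, and suppose that every solution of

$$\varepsilon(p)+\varepsilon(\bar p)=E\tag{30}$$

has $\varepsilon'(p)\ne\varepsilon'(\bar p)$. By Sard's theorem this holds, for each $P$, at almost every $E$. There are then finitely many solutions, and each is the limit of a solution $p_L$ for $(E_L,P_L)$.

Equation (26) applies to each pair $(p,\bar p)$. The set $\{y_1\ne y_2\}$ is connected on the torus, so the two orderings have the same amplitude $c_p\in V\otimes V$, up to a phase. Also, $c_{\bar p}$ is $c_p$ with its factors exchanged, up to a phase. Define

$$\varrho_p=\mathrm{Tr}_2|c_p\rangle\langle c_p|,\qquad w=\frac12\sum_p\|c_p\|^2\le1.$$

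The number $w$ is the total two-particle weight of $\Psi$, and does not depend on $r$.

**Result 4.** *Along any subsequence on which these wave functions exist, $\Psi$ has an excess state, with error $o(1)$, for which*

$$M_n(g)=\big[(1-r)(1-wr)\big]^n+\lambda(g)\big[r(1-w+wr)\big]^n+\big[r(1-r)\big]^n\sum_p\mathrm{Tr}\big(\varrho_p^n\,V(g)\big).\tag{31}$$

*The von Neumann entropy equals that of $\omega_A\otimes\tau$ up to $o(1)$. So does $S(q)$, in every sector whose probability stays bounded away from zero.*

A two-particle state has $w=1$. If (30) has no solution, then $w=0$ and (10) holds above $2\Delta$ as well. Intermediate values allow for a superposition with a stable heavier particle of the same energy and momentum.

### 8.1 Proof of Result 4

We start from (20). Take $s=L/M$ in (19), with $C\le M\le L/R^2$. All but $O(1/M)$ of the weight of $\chi$ then has total energy and momentum within $M/L$ of $(E_L,P_L)$.

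In this part of $\chi'$, each replica has energy at most $E-\Delta+o(1)<E_*$. So each replica lies in the span of the $|k,\mu\rangle$. As the solutions of (30) are simple, the two momenta lie within $O(M/L)$ of some pair $(p_L,\bar p_L)$. This leaves $O(M)$ modes per replica, uniformly in $L$. Hence, along a further subsequence,

$$\chi'=\sum_p(\mathcal E_p\otimes\mathcal E_{\bar p})f_p+o(1),\qquad f_p\in L^2(\mathbb T^2,V\otimes V).$$

We next identify $f_p$. By (16) and (17), $\chi=\hat O_R(\Omega\otimes\Omega)+O(\delta)$. In replica 1, $\hat O_R$ acts only inside $A$. Clustering shows that $\chi$ is asymptotically orthogonal to any packet placed in the interior of $\bar A$ in that replica. The same holds for $A$ in replica 2. Thus $f_p$ is supported in $A\times\bar A$.

For $\varphi$ supported inside $A$ and $\varphi'$ inside $\bar A$, (17) and the unitarity of $\mathcal W$ give

$$\big\langle B_p(\varphi)\Omega\otimes B_{\bar p}(\varphi')\Omega\,\big|\,\chi\big\rangle\simeq\big\langle B_p(\varphi)B_{\bar p}(\varphi')\Omega\,\big|\,\Psi\big\rangle.$$

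So $f_p$ is the plane wave (26) restricted to $A\times\bar A$, whichever further subsequence was chosen. Its reduced density matrix is equivalent to $r(1-r)\varrho_p$.

Different $p$ are orthogonal in both replicas. The vectors $a$ and $b$ have energy concentrated at $E$, whereas the factors of $\chi'$ have energy at most $E-\Delta+o(1)$. All terms of (20) are therefore asymptotically orthogonal in both replicas.

It remains to find the weights of $a$ and $b$. Pairing $p$ with $\bar p$ gives $\sum_p\varepsilon(p)\|c_p\|^2=Ew$. Then (18) yields

$$\|a\|^2+wr(1-r)\le r+o(1),\qquad\|b\|^2+wr(1-r)\le1-r+o(1).$$

The left-hand sides add up to $\|\chi\|^2+o(1)=1+o(1)$, so both are asymptotic equalities. This proves (31).

For the von Neumann entropies, truncate $\chi$ at $M=L/R^2$. This gives an excess state $\tau_L$ with error $O(\delta)$ and rank $O(L)$, to which Section 6 applies. The eigenvalues of $\tau_L$ beyond the $M$th sum to $O(1/M)$, uniformly in $L$. By the area law, $\omega_A\otimes\tau_L$ also has a uniform power-law tail. Under such a tail bound, $\ell^1$ convergence of spectra implies convergence of entropies. This completes the proof.

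### 8.2 Singlet States

Suppose that $V$ is irreducible, that $\Psi$ is a two-particle singlet, and that (30) has a single pair of solutions. Schur's lemma gives $\varrho_p=1/\dim V$. Hence

$$M_n(g)=r^{2n}+(1-r)^{2n}+2\left[\frac{r(1-r)}{\dim V}\right]^n\mathrm{Tr}\,V(g),\tag{32}$$

and the excess von Neumann entropy is (2).

For a particle and its antiparticle forming a doublet, the last term is $2^{2-n}[r(1-r)]^n\cos2\pi\alpha$. Formula (1) has $2$ in place of $2^{2-n}$. In a free theory the singlet is degenerate with its partner, and one may choose a basis of product states obeying (1). Non-diagonal scattering lifts this degeneracy, so that choice is no longer available.

An elementary example is the spin-1 chain

$$H=\sum_x\Big[(S^z_x)^2+\tfrac1{10}(1-\mathsf P_{x,x+1})\Big],$$

where $\mathsf P$ permutes neighbouring sites. It satisfies (A1)–(A3) with $\Delta=1$ and $E_*=2$, and the states $|\pm\rangle$ form an $SU(2)$ doublet. Assign the amplitude $e^{\mathrm i(p_1x+p_2x')}-e^{\mathrm i(p_2x+p_1x')}$ to the configuration with $+$ at $x$, $-$ at $x'$ and $0$ elsewhere. For distinct ring momenta this is an exact singlet eigenstate. When $p_1-p_2$ stays away from zero, its part with one particle in $A$ has four limiting Schmidt weights, each equal to $r(1-r)/2$. This agrees with (32).

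## 9 Conclusion

A gap and a single vacuum suffice for the symmetry resolved entanglement spectrum of a low-energy state to factorise into a vacuum part and an excess part. Below twice the gap the excess is exactly one qubit, whatever the interaction. For several particles it is given by (27) and (31), which reduce to the qubit formula for diagonal scattering and otherwise record the entanglement between internal labels.

Our proofs are for spin chains, with $L\to\infty$ taken at fixed correlation length. The resulting formulae contain no lattice scale, but we have not proved them directly in the continuum. For $N\ge3$ we assumed the particle content and treated the charged moments with $n\ge1$, leaving the von Neumann limit open. Coinciding momenta, kinks and higher dimensions also remain to be treated by this method.
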